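\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{A direct computation of cuspidal cohomology\\
with principal series coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Deitmar--Hilgert formula for the multiplicity
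of a unitary principal series representation in $L^2(\Gamma\backslash G)$.
It rests on a power series computation along Bruhat cells and gives the
cuspidal cohomology in all degrees.

\medskip\noindent
Mathematics Subject Classification: 11F75, 22E41.
\end{abstract}

\section*{Introduction}

Let $\Gamma$ be an arithmetic subgroup of a semisimple Lie group $G$ of real
rank $r$. Let $K$ be a maximal compact subgroup and $d=\dim G/K$. Write
$N_\Gamma(\pi)$ for the multiplicity of $\pi\in\hat G$ in
$L^2(\Gamma\backslash G)$. In their work on Patterson's conjecture, Bunke and
Olbrich \cite{BO1,BO2} related these multiplicities, for cocompact $\Gamma$,
to cohomology with coefficients in hyperfunction or analytic vectors. Deitmar
and Hilgert \cite{DH} treated all arithmetic groups by means of the cuspidal
cohomology
\[
H^\bullet_\cusp(\Gamma,E)
=H^\bullet\bigl(\fg,K,L^2_\cusp(\Gamma\backslash G)^\infty\hot E\bigr),
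\]
where $\hot$ is the completed projective tensor product. Related results on
parabolic cohomology in rank one are in \cite{BLZ,BCMP}.

We prove their main theorem in the following form. Here $\pi^\omega$ is the
space of analytic vectors, and $\varepsilon:G\to\{\pm1\}$ is the action on the
orientation of $G/K$.

\begin{theorem}\label{main}
Let $\pi=\pi_{\sigma,\nu}$ be an irreducible unitary principal series
representation. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $G$ is split;
\item[\rm(ii)] $\nu$ is regular, that is, orthogonal to no restricted root;
\item[\rm(iii)] $(\sigma,\nu)$ is generic in the sense of \cite{DH}, recalled
in Section~\ref{singular}.
\end{enumerate}
Then for all $j\ge0$,
\[
\dim H^{d-j}_\cusp(\Gamma,\pi^\omega)=\binom rj\,N_\Gamma(\pi\otimes\varepsilon).
\]
In particular, if $\varepsilon$ is trivial on $\Gamma$, then
$N_\Gamma(\pi)=\dim H^{d-r}_\cusp(\Gamma,\pi^\omega)$.
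\end{theorem}

The character $\varepsilon$ is trivial for connected $G$. It is tacitly taken
to be trivial in \cite{DH}, where $\wedge^d(\fg/\fk)^*$ is identified
with $\C$.

The proof in \cite{DH}, the only earlier one we know, first treats the maximal
globalization. It derives a Gelfand duality from the vanishing theorem of
Kashiwara and Schmid \cite{KS}, and computes the resulting Ext groups by
Frobenius reciprocity and a vanishing theorem of Hecht and Schmid \cite{HS}.
It then returns to analytic vectors through a Poincar\'e duality for completed
tensor products.

We stay with analytic vectors and use neither these two dualities nor these
two vanishing theorems. Evaluation at the identity turns the defining complex
into a homology complex for $\fa\oplus\fn$. The higher $\fn$-homology drops
out because power series transverse to a Bruhat cell have positive weights.
What remains is a Koszul complex. This settles the split case and, for every
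$G$, all $\nu$ off the root hyperplanes. Only for singular $\nu$ in the
non-split case (iii) do we use the exactness of the minimal globalization.

The first step is Shapiro's lemma, as in \cite[Ch.~III]{BW}. The second is an
analytic counterpart of \cite[Prop.~2.32]{HS}. Its closest relatives are the
comparison theorems for $\fn$-homology \cite{HT,BO2}, and our treatment of
power series is in the spirit of Hecht and Taylor \cite{HT}. For smooth
vectors the Bruhat cells are used similarly in \cite{CHM,LLY}. The third step
shows that a summand of the Jacquet module is a complete intersection. We have
not seen this argument elsewhere, but for $p$-adic groups the same binomial
coefficients occur in the work of Opdam and Solleveld \cite{OS}.

\section{Principal series}

The group $G$ has finitely many components, and its identity component has
finite center. Lie algebras are complexified. Fix an Iwasawa decomposition
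$G=KAN$ and put $M=Z_K(A)$, $P=MAN$ and $\fs=\fa\oplus\fn$. The positive roots
are the weights of $\fa$ in $\fn$, and $\rho$ is their half sum with
multiplicities.

For a finite dimensional $MA$-module $U$, on which $N$ acts trivially, let
$I(U)$ be the space of real analytic $f:G\to U$ with $f(gp)=p^{-1}f(g)$ for
$p\in P$. It is an LB-space, and $G$ acts by left translation. For
$\xi\in\hat M$ and $\mu\in\fa^*$ put $U_{\xi,\mu}=\xi\otimes e^{\mu+\rho}$. If
$\mu$ is imaginary, then $I(U_{\xi,\mu})$ is the space of analytic vectors of
the unitary principal series representation $\pi_{\xi,\mu}$.

Let $\ft$ be the Lie algebra of a maximal torus of $M$, and let
$\fh=\ft\oplus\fa$. Put $Z=U(\fg)^G\cong S(\fh)^W$. Here $W$ is the Weyl group
of $(\fg,\fh)$, enlarged by the action of $N_K(\fh)$ if $G$ induces outer
automorphisms of $\fg$. The algebra $Z$ acts on $I(U_{\xi,\mu})$, and on local
sections, by the character with parameter $\Lambda_\xi+\mu$, where
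$\Lambda_\xi\in\ft^*$ is an infinitesimal character of $\xi$. We write
$\chi_\tau$ for the character of $Z$ on $\tau\in\hat G$.

We use the following general facts.
\begin{enumerate}
\item[(a)] Every irreducible Harish-Chandra module embeds in some
$I(U_{\xi,\mu})$ (Casselman; \cite[3.8.3]{W1}).
\item[(b)] If $Z$ acts by a character on a $\fg$-module $V$, then every
$Y\in\fa$ satisfies a non-zero polynomial on $H_\bullet(\fn,V)$ \cite{CO}.
\item[(c)] For $\tau\in\hat G$, the analytic vectors for $G$ and for $K$
agree. Indeed, they are the analytic vectors of $(1+\Delta_G)^{1/2}$ and
$(1+\Delta_K)^{1/2}$ for the respective Laplacians \cite{Go}, and
$\Delta_G-2\Delta_K$ is a multiple of the Casimir operator, hence a scalar.
\item[(d)] For a complete locally convex space $F$, the space
$F\hot C^\omega(K)$ consists of the weakly analytic maps $K\to F$
\cite[Ch.~II, Thm.~13]{Gro}.
\item[(e)] For $(\xi,\mu)$ in a compact set, the modules $I(U_{\xi,\mu})_K$
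are generated by one finite set of $K$-types (van der Noort;
\cite[App.~E]{W3}). By the dual of (a), all $\tau\in\hat G$ with $\chi_\tau$
in a given compact set therefore meet one finite set of $K$-types.
\item[(f)] On each $K$-isotypic part of $L^2_\cusp(\Gamma\backslash G)$ the
Casimir operator has discrete spectrum with finite multiplicities \cite{BG}.
For tempered $\pi$, the multiplicity $N_\Gamma(\pi)$ equals the cuspidal
multiplicity $N_\cusp(\pi)$ \cite[Thm.~4.3]{W2}.
\end{enumerate}

From now on fix $\pi=\pi_{\sigma,\nu}$ as in Theorem~\ref{main}, let
$\tilde\pi$ be its dual, and put
\[
U=U_{\sigma,\nu},\qquad U^\vee=U^*\otimes\wedge^d\fs,\qquad
E=I(U^\vee)=(\tilde\pi\otimes\varepsilon)^\omega .
\]
We shall prove that
\begin{equation}\label{goal}
\dim H^{d-j}_\cusp(\Gamma,E)=\binom rj\,N_\Gamma(\pi).
\end{equation}
The theorem is \eqref{goal} for $\tilde\pi\otimes\varepsilon$ in place of
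$\pi$. This replacement preserves the hypotheses, and complex conjugation
shows that dual representations have equal multiplicities. If $\varepsilon$ is
trivial on $\Gamma$, multiplication by $\varepsilon$ shows that
$N_\Gamma(\pi\otimes\varepsilon)=N_\Gamma(\pi)$.

\section{Reduction to $\fn$-homology}

\begin{lemma}\label{wigner}
There is a finite decomposition
\[
H^\bullet_\cusp(\Gamma,E)=\bigoplus_{\tau\in\hat G,\ \chi_\tau=\chi_\pi}
N_\cusp(\tau)\,H^\bullet(\fg,K,\tau^\infty\hot E).
\]
\end{lemma}

\begin{proof}
Choose algebra generators $z_1,\dots,z_k$ of $Z$ with $\chi_\pi(z_i)=0$. Then
$z=\sum z_i^*z_i$ acts on $\tau$ by $\sum|\chi_\tau(z_i)|^2$. By (e) and (f),
this number exceeds $1$ for all but finitely many summands in an irreducible
decomposition of $L^2_\cusp(\Gamma\backslash G)$. So the summands with
$\chi_\tau=\chi_\pi$ are finite in number, and on their orthogonal complement
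$F$ the operator $z$ has a bounded $G$-equivariant inverse. Thus $z\otimes1$
is an automorphism of $F^\infty\hot E$.

Let $\check z$ be the image of $z$ under the principal anti-automorphism. It
acts by zero on $E$. By Wigner's lemma, $z\otimes1$ and $1\otimes\check z$
agree on $H^\bullet(\fg,K,F^\infty\hot E)$, so this space vanishes. (The lemma
holds for every $(\fg\oplus\fg,K)$-module: the two operators agree on diagonal
invariants, hence on the derived functors.)
\end{proof}

Let $R$ be the localization of $S(\fa)$ at the ideal generated by $\fa$. It is
a regular local ring of dimension $r$. Let $\fr$ be its maximal ideal. For a
smooth representation $V$ of $G$ on a complete space put
\[
T_j(V)=R\otimes_{S(\fa)}H_j\bigl((\wedge^\bullet\fn\otimes V\otimes U^*)^M\bigr).
\]
Averaging over $M$ shows that the $T_j$ have long exact sequences, and that
$T_j(V)$ is a summand of the localization of $H_j(\fn,V)\otimes U^*$. For a
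finite dimensional $\fa$-module, the localization is the generalized weight
space of weight zero.

\begin{lemma}\label{shapiro}
Let $\tau\in\hat G$ and suppose that $T_j(\tau^\omega)=0$ for $j>0$. Then
\[
H^{d-j}(\fg,K,\tau^\infty\hot E)\cong\Tor^R_j\bigl(\C,T_0(\tau^\omega)\bigr)
\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Restrict the functions in $E$ to $K$. By (d), a $q$-cochain is a weakly
analytic map
\[
c:K\to\wedge^q(\fg/\fk)^*\otimes\tau^\infty\otimes U^\vee,\qquad
c(k)=(k\otimes k\otimes1)\,c(1),
\]
with $c(1)$ invariant under $M$. Such a map is weakly analytic exactly when
$c(1)$ has coefficients in $\tau^\omega$. Necessity follows from (c), since
weakly analytic maps to a Hilbert space are analytic. For sufficiency, note
that $\tau^\omega$ is $U(\fg)$-stable and that every continuous functional on
$\tau^\infty$ is a finite sum of functionals $v\mapsto\langle uv,h\rangle$
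with $u\in U(\fg)$, $h\in\tau$.

Evaluation at $1$ is $P$-equivariant, and $\fg=\fk\oplus\fs$. So
$c\mapsto c(1)$ is an isomorphism onto the complex
\[
(\wedge^q\fs^*\otimes\tau^\omega\otimes U^\vee)^M
=(\wedge^{d-q}\fs\otimes\tau^\omega\otimes U^*)^M .
\]
The right side carries, up to sign, the differential of $\fs$-homology. The
Hochschild--Serre spectral sequence for the ideal $\fn$ has
$E^2_{ij}=\Tor_i^R(\C,T_j(\tau^\omega))$, and it collapses by hypothesis.
\end{proof}

\section{Bruhat cells}

\begin{theorem}\label{cells}
For all $\xi\in\hat M$ and $\mu\in\fa^*$, the space $H_j(\fn,I(U_{\xi,\mu}))$
is finite dimensional. Each of its $\fa$-weights has the form
$s\mu+\rho+\beta$, where $s\in N_K(A)$ and $\beta$ is a sum of at least $j$
positive roots.
\end{theorem}

\begin{proof}
Let $n=\dim\fn$, and let $\cA$ be the sheaf of analytic sections of
$G\times_PU_{\xi,\mu}$ on $G/P$. Consider the complex of sheaves of
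$\fa$-modules
\[
\cC^q=\wedge^{n-q}\fn\otimes\cA=\wedge^q\fn^*\otimes\cA\otimes\wedge^n\fn .
\]
A real analytic vector bundle has no higher sheaf cohomology \cite{Ca,Gra}, so
the space in question is the hypercohomology $\mathbb H^{n-j}(G/P,\cC)$. Now
$G/P$ is compact and is stratified by finitely many cells $S=Nx$, where $x=sP$
and $s\in N_K(A)$. By the long exact sequences for compact supports, it
suffices to prove both assertions for $\mathbb H_c^{n-j}(S,\cC|_S)$. Here
$\cC|_S$ is the sheaf-theoretic restriction, whose stalks are those of $\cC$.

\emph{Along the cell.} Let $\bar N$ be opposite to $N$, and put
$N_+=N\cap s\bar Ns^{-1}$ and $N_-=\bar N\cap s\bar Ns^{-1}$. The map
$(u,v)\mapsto uvx$ identifies $N_+\times N_-$ with an open subset of $G/P$, in
which $S=N_+\times\{1\}$. Sections become functions $f(uvs)$, and $N_+$ acts
by translation in $u$.

For a finite dimensional $N_+$-module $L$, the substitution
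$f\mapsto u^{-1}f$ turns $\wedge^\bullet\fn_+^*\otimes L\otimes\cA$ into the
de Rham complex in $u$ with analytic parameter $v$. By the Poincar\'e lemma
this complex of sheaves is exact in positive degrees. Take
$L=\wedge^p(\fn/\fn_+)^*$. The Hochschild--Serre filtration for the subalgebra
$\fn_+$ then shows that the inclusion of the relative cochains
\[
\cD^q=\bigl(\wedge^q(\fn/\fn_+)^*\otimes\cA\bigr)^{\fn_+}\otimes\wedge^n\fn
\ \subset\ \cC^q
\]
is a quasi-isomorphism on our open set.

An $\fn_+$-invariant germ is freely determined by its restriction to a slice
$u=\mathrm{const}$. So $\cD|_S$ is the complex of constant sheaves with value
$D=\cD_x$. Put $m=\dim S$. Since $S\cong\mathbb R^m$, we get an isomorphism of
$\fa$-modules
\[
\mathbb H^{n-j}_c(S,\cC|_S)\cong H^{n-m-j}(D).
\]

\emph{Across the cell.} Restriction to the $A$-stable slice $u=1$ gives
\[
D^{n-m-j}=\wedge^j(\fn/\fn_+)\otimes\wedge^m\fn_+\otimes U_x\otimes\mathcal O,
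\]
where $U_x$ is the fibre at $x$ and $\mathcal O$ is the ring of convergent
power series in exponential root coordinates on $N_-$. The weights of the
first factor are sums of $j$ positive roots. The second factor has weight
$\rho-s\rho$, and the third has weight $s\mu+s\rho$. The weight of each
coordinate on $N_-$ is a positive root. So a monomial of degree $k$ in
$D^{n-m-j}$ has weight $s\mu+\rho+\beta$, with $\beta$ a sum of $j+k$ positive
roots.

Choose $Y\in\fa$ on which all positive roots are positive. Since
$H^q(D)=H_{n-q}(\fn,\cA_x)$, fact (b) gives a polynomial $p\ne0$ such that
$p(Y)$ kills $H^\bullet(D)$. The eigenvalues of $Y$ on monomials tend to
infinity with the degree. Hence $p(Y)$ kills finitely many monomials and
multiplies the others by numbers bounded away from zero. Division by these
numbers preserves convergence. Therefore $D=\ker p(Y)\oplus p(Y)D$ as
complexes, and $p(Y)$ is bijective on the second summand, which must then be
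acyclic. So $H^\bullet(D)$ is the cohomology of a complex spanned by finitely
many monomials, and both assertions follow.
\end{proof}

\begin{corollary}\label{vanish}
Let $\tau\in\hat G$ with $\chi_\tau=\chi_\pi$. Then
$\tau^\omega/\fn\tau^\omega$ is finite dimensional, and $T_j(\tau^\omega)=0$
for $j>0$.
\end{corollary}

\begin{proof}[Proof in cases {\rm(i)} and {\rm(ii)}]
Embed $\tau_K$ in $I(U_{\xi,\mu})$ by (a). Then
$\Lambda_\xi+\mu=w(\Lambda_\sigma+\nu)$ for some $w\in W$. We claim that $\mu$
is imaginary. If $G$ is split, then $\ft=0$ and $\mu=w\nu$, so this is clear.

Let $\nu$ be regular. Since $\Lambda_\xi$ and $\Lambda_\sigma$ lie in the real
span of the roots of $\fh$, comparing imaginary parts gives $w\nu\in\fa^*$. It
suffices to show that $w$ preserves $\ft$. After changing $w$ on both sides by
elements of $N_K(\fh)$, and $\nu$ accordingly, we may assume that $w$ is inner
and that $\nu/i$ and $w\nu/i$ are dominant. Then $w\nu=\nu$, so $w$ is a
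product of reflections in roots of $\fh$ orthogonal to $\nu$. By regularity
these roots vanish on $\fa$, and the claim follows.

Thus $\tau$ is a summand of the unitary representation $\pi_{\xi,\mu}$, and
$\tau^\omega$ is a summand of $I(U_{\xi,\mu})$. By Theorem~\ref{cells}, the
space $H_j(\fn,\tau^\omega)\otimes U^*$ is finite dimensional with weights
$s\mu-\nu+\beta$. For $j>0$ their real part $\beta$ is non-zero.
\end{proof}

Case (iii) is treated in Section~\ref{singular}.

\section{The Jacquet module}

By Frobenius reciprocity, $\Tor_0$ in Lemma~\ref{shapiro} counts intertwining
operators. The multiplicity formula concerns $\Tor_r$. For $r\ge2$ these two
groups need not have the same dimension, as the module $R/\fr^2$ shows. The
following theorem rules this out.

\begin{theorem}\label{ci}
Let $\tau\in\hat G$ with $\chi_\tau=\chi_\pi$. If $\tau\not\cong\pi$, then
$T_0(\tau^\omega)=0$. Moreover, $T_0(\pi^\omega)\cong R/(f_1,\dots,f_r)$ for a
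regular sequence $f_1,\dots,f_r$ in $\fr$.
\end{theorem}

\begin{proof}
The subspace $\fn\tau^\omega$ has finite codimension, so it is closed by the
open mapping theorem for LB-spaces. Regard an $R$-module $L$ of finite length
as a unipotent representation of $A$. Evaluation at $1$ gives the Frobenius
reciprocity
\begin{equation}\label{frob}
\begin{split}
\Hom_G\bigl(\tau^\omega,I(U\otimes L)\bigr)
&=\Hom_{MA}(\tau^\omega/\fn\tau^\omega,U\otimes L)\\
&=\Hom_R\bigl(T_0(\tau^\omega),L\bigr).
\end{split}
\end{equation}
Take $L=\C$. By the lemmas of Schur and Nakayama, $T_0(\tau^\omega)=0$ for
$\tau\not\cong\pi$, and $T=T_0(\pi^\omega)$ is non-zero and cyclic. Write
$T=R/J$. The identity of $\pi^\omega$ corresponds to a surjection $e:T\to\C$
with kernel $\fr T$.

Let $\iota:\pi^\omega\to I(U\otimes R/J)$ correspond under \eqref{frob} to the
identity of $T$, and put $Q=J/\fr J$. The functor $L\mapsto I(U\otimes L)$ is
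exact, as one sees by restricting functions to $K$. Apply it to
$0\to Q\to R/\fr J\to R/J\to0$ and pull back along $\iota$. Since $A$ acts
trivially on $Q$, the result is an extension
\[
0\to\pi^\omega\otimes Q\to V\to\pi^\omega\to0 .
\]
As $T_1(\pi^\omega)=0$, this sequence stays exact under $T_0$. Evaluation at
$1$ gives a commutative diagram of $R$-modules with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&T\otimes Q&\to&T_0(V)&\to&T&\to&0\\[2pt]
&&\big\downarrow\rlap{$\scriptstyle e\otimes1$}&&\big\downarrow&&\big\Vert\\[2pt]
0&\to&Q&\to&R/\fr J&\to&R/J&\to&0.
\end{array}
\]
The outer vertical maps are onto, hence so is the middle one. Choose
$t\in T_0(V)$ mapping to $1$. Then $f\mapsto ft$ is an $R$-linear map
$J\to T\otimes Q$, and its composite with $e\otimes1$ is the projection
$J\to Q$. By Nakayama's lemma it is onto. So we have a surjection
\[
J/J^2\longrightarrow T\otimes Q\cong(R/J)^{\dim Q}.
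\]
The left side is generated over $R/J$ by $\dim Q$ elements. Counting
dimensions, we see that the map is bijective.

Thus $J/J^2$ is free over $R/J$. In a regular local ring, a proper ideal with
this property is generated by a regular sequence (Ferrand and Vasconcelos;
\cite[Thm.~19.9]{Ma}). The sequence has length $r$ because $R/J$ is finite
dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{wigner} and~\ref{shapiro}, Corollary~\ref{vanish} and
Theorem~\ref{ci} give
\[
H^{d-j}_\cusp(\Gamma,E)\cong
N_\cusp(\pi)\,\Tor_j^R\bigl(\C,R/(f_1,\dots,f_r)\bigr).
\]
The Koszul complex of $f_1,\dots,f_r$ is a free resolution whose differentials
vanish modulo $\fr$. So the Tor group is $\wedge^j\C^r$. Since $\pi$ is
tempered, (f) gives $N_\cusp(\pi)=N_\Gamma(\pi)$, and \eqref{goal} follows.
\end{proof}

\section{Singular parameters of non-split groups}\label{singular}

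Let $X=\{w(\Lambda_\sigma+\nu)|_\fa:w\in W\}$. For irreducible
$\pi_{\sigma,\nu}$, Deitmar and Hilgert call $(\sigma,\nu)$ \emph{generic} if
no two elements of $X$ differ by a non-empty sum of positive roots. The
hypotheses (i)--(iii) entered only through Corollary~\ref{vanish}, so it
remains to prove the corollary for such parameters.

We use Schmid's theorem \cite{KS}: the analytic vectors $V^\omega$ in a
Hilbert globalization of a Harish-Chandra module $V$ depend only on $V$, and
$V\mapsto V^\omega$ is an exact functor. The argument is the usual reduction
to the principal series, compare \cite{HS,LLY}.

\begin{proof}[Proof of Corollary~\ref{vanish} in case {\rm(iii)}]
Let $V$ be any Harish-Chandra module whose composition factors have
$Z$-character $\chi_\pi$. We claim that $H_j(\fn,V^\omega)$ is finite
dimensional, with weights $\lambda+\rho+\beta$, where $\lambda\in X$ and
$\beta$ is a sum of at least $j$ positive roots.

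This is trivial for $j>\dim\fn$, and we use descending induction on $j$. By
the long exact sequence we may take $V$ irreducible. Embed it in
$I(U_{\xi,\mu})_K$ with quotient $V'$. Then $s\mu\in X$ for all $s\in N_K(A)$.
The claim follows from Theorem~\ref{cells}, the induction hypothesis and the
exact sequence
\[
H_{j+1}(\fn,(V')^\omega)\to H_j(\fn,V^\omega)\to H_j(\fn,I(U_{\xi,\mu})).
\]
Now take $V=\tau_K$. Since $\nu\in X$, genericity shows that $\nu+\rho$ is not
a weight of $H_j(\fn,\tau^\omega)$ for $j>0$. Hence $T_j(\tau^\omega)=0$.
\end{proof}

\end{document}
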